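\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\allowdisplaybreaks[1]

\title{Computational complexity of variance component models}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Variance components are usually estimated by local maximization of a likelihood or a restricted likelihood. We determine the computational complexity of finding the global maximum. The problem is NP-hard. It remains so for balanced factorial designs whose restricted likelihood equations have degree one and, under randomized reductions, for data drawn from the model itself. On the other hand, with $k$ random effects the log-likelihood can be maximized to accuracy $\epsilon$ in time $(k+\log(\kappa/\epsilon))^{O(k)}$ times a fixed polynomial in the input size, where $\kappa$ is a condition number. Well-conditioned problems are thus solvable in time $k^{O(k)}$ times a polynomial. Under the Exponential Time Hypothesis, the order of this exponent is optimal and the dependence on conditioning cannot be removed.
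\end{abstract}

\maketitle

\section{Introduction}
\label{sec:intro}

Maximum likelihood (ML) and restricted maximum likelihood (REML) are the standard methods for estimating variance components \cite{Searle}. The algorithms in common use are local \cite{Bates,Zhou}, and both likelihood functions can have several local maxima \cite{GDP,Henn}. Gross, Drton and Petrovi\'c \cite{GDP} therefore proposed to compute all solutions of the likelihood equations. They measured the cost by the number of complex solutions for generic data, the \emph{ML degree} or \emph{REML degree}, and found these degrees for the one-way layout. For a general model with one random effect, Grz\k{a}dziel \cite{Grz} bounded the degrees, and Lavine, Bray and Hodges \cite{Lavine} gave a branch-and-bound method of guaranteed accuracy. Much earlier, Thompson \cite{Thompson} solved the REML problem for balanced designs whose expected mean squares form a tree.

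This paper determines how hard it is to find the global maximum when the number of random effects is arbitrary. The model is
\begin{equation}
\label{eq:model}
Y=X\beta+Z_1u_1+\dots+Z_ku_k+\varepsilon,
\end{equation}
with independent $u_i\sim\mathcal N(0,\tau_iI)$ and $\varepsilon\sim\mathcal N(0,\omega I_N)$, and with $X\in\mathbb R^{N\times p}$ of rank $p$. We call the model a \emph{layout} if $X=\mathbf 1_N$ and each $Z_i$ is the incidence matrix of a factor, so that there is a common mean and $k$ random intercepts.

The parameters $\beta$ and $\omega$ can be eliminated in closed form. What remains is to minimize a function $F$ of the variance ratios $\theta_i=\tau_i/\omega\ge0$, namely minus twice the profiled log-likelihood or restricted log-likelihood. An \emph{$\epsilon$-estimate} is a rational vector $\theta\ge0$ with $F(\theta)\le\min F+\epsilon$.

\begin{example}
\label{ex:star}
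Take an orthogonal design in $64$ runs for two-level factors $A,B_1,\dots,B_{20}$, with random main effects and the twenty random interactions $AB_j$. The REML equations equate the variances of $41$ contrasts to their observed squares, so they have degree one. Their solution, however, need not be nonnegative.

For illustration, suppose that $\omega=1$ is known, that the sum of squares for $A$ is zero, and that each of the other forty equals $3/2$. Let $x_j\le 1/2$ be $16$ times the variance of $AB_j$. After optimizing the variances of the main effects, we have to minimize
\[
\log\Big(1+\sum_j x_j\Big)+\sum_j\Big(\log(1+x_j)+\frac{3}{2(1+x_j)}\Big).
\]
There is a local minimum at $x=0$ and another where all $x_j$ equal $(7+\sqrt7)/42$. Thus a model of degree one can present a discrete choice.
\end{example}

The example suggests that we ask directly for the running time needed to compute an $\epsilon$-estimate. Let $L$ be the bit length of the rational input $(y,X,Z)$, where $Z=[Z_1,\dots,Z_k]$. Write $\Pi$ for the orthogonal projection onto $\operatorname{span}(X)^\perp$. Let $Q_0$ and $Q_\infty$ be the residual sums of squares from regressing $y$ on $X$ and on $[X,Z]$, respectively. We assume throughout that $Q_\infty>0$ and that all $\Pi Z_i\ne0$, which ensures that the estimates exist; compare \cite{DM}. Let $\sigma$ be the least positive singular value of any of the matrices $\Pi Z_S$, where $Z_S$ collects the $Z_i$ with $i\in S$. The \emph{condition number} of the input is
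\[
\kappa=\max\{N,\;Q_0/Q_\infty,\;\|Z\|^2,\;\sigma^{-2}\}.
\]
The Exponential Time Hypothesis (ETH) of \cite{IP} asserts that, for some $\delta>0$, 3-SAT in $n$ variables cannot be decided in time $O(2^{\delta n})$.

\begin{theorem}
\label{thm:main}
The following statements hold for both ML and REML.
\begin{enumerate}
\item[(a)] Computing a $1$-estimate is NP-hard, even for layouts with $\kappa\le N^2$.
\item[(b)] For every model \eqref{eq:model} and $0<\epsilon\le1$, an $\epsilon$-estimate can be computed deterministically in time
\[
\big(k+\log(\kappa/\epsilon)\big)^{O(k)}\,L^{O(1)}.
\]
\item[(c)] Assume ETH. No algorithm computes a $1$-estimate in time $k^{o(k)}L^{O(1)}$ for layouts with $\kappa\le N^2$. For general models, no algorithm does so in time $f(k)L^{o(k)}$, whatever the function $f$.
\end{enumerate}
\end{theorem}

The bounds match. If $\kappa$ and $1/\epsilon$ are polynomial in $N$, the time in (b) is $k^{O(k)}L^{O(1)}$, because $(\log N)^k\le k^{2k}+N^{o(1)}$. This is polynomial for all $k=O(\log N/\log\log N)$. Without any assumption on the conditioning we have $\log\kappa\le L^{O(1)}$, and a $1$-estimate takes time $L^{O(k)}$. This last bound can also be obtained from general algorithms for real polynomial systems \cite{Renegar}, since $e^F$ is a rational function. The point of (b) is that the exponent of $L$ does not grow with $k$.

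\begin{example}
A one-way layout with $q$ groups has ML degree up to $3q-3$ \cite{GDP}. Here $\|Z\|^2\le N$ and $\sigma\ge1$, so $\kappa$ is the larger of $N$ and the ratio of the total to the within-group sum of squares. Our algorithm evaluates $F$ at $O(\log\kappa\cdot\log(N/\epsilon))$ points, whatever the value of $q$. For general $k$, the number of evaluations is $O(k\log\kappa\cdot\log(kN/\epsilon))^k$.
\end{example}

One might hope that hardness requires a badly fitting model or an unbalanced design. Two further results show that it requires neither. By Theorem~\ref{thm:true}, the problem is hard for typical data drawn from the model, even if the true parameter is revealed to the algorithm. By Theorem~\ref{thm:balanced}, it is NP-hard to achieve an error of $cN$ in balanced designs of REML degree one. The degree of the likelihood equations can therefore greatly overstate or greatly understate the cost of estimation.

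Hardness of ML estimation is known for other models, such as Gaussian mixtures \cite{Tosh} and determinantal point processes \cite{Grigorescu}. We know of no earlier such result for variance components. Our reductions exploit the tendency of the log-determinant to favor sparse solutions, which is familiar from sparse Bayesian learning \cite{Wipf}. Lower bounds of the two forms in (c) originate in \cite{LMS} and \cite{Chen}, and the grouping of Boolean variables that we use is standard in that literature.

Section~\ref{sec:lik} sets up the two likelihood functions. Section~\ref{sec:upper} proves part (b) of Theorem~\ref{thm:main}, and Section~\ref{sec:lower} proves parts (a) and (c). Data drawn from the model are treated in Section~\ref{sec:true} and balanced layouts in Section~\ref{sec:balanced}. The concluding Section~\ref{sec:conclusion} includes one-way layouts with arbitrarily many local maxima.

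\section{The likelihood functions}
\label{sec:lik}

Put $V_i=Z_iZ_i^T$ and $H(\theta)=I+\sum_i\theta_iV_i$, so that $Y$ has covariance matrix $\omega H(\theta)$. Let the columns of $U$ be an orthonormal basis of $\operatorname{span}(X)^\perp$. The formulas in the next two subsections are standard \cite{Searle,Bates}.

\subsection{Maximum likelihood}
The generalized residual sum of squares is
\begin{align}
Q(\theta)&=\min_\beta\,(y-X\beta)^TH^{-1}(y-X\beta)=y^TU(U^THU)^{-1}U^Ty\label{eq:Q}\\
&=\min_u\Big\{|\Pi(y-Zu)|^2+\sum_i|u_i|^2/\theta_i\Big\},\label{eq:pls}
\end{align}
where $u_i=0$ if $\theta_i=0$. In particular, $Q_\infty\le Q(\theta)\le Q_0$. Eliminating $\beta$ and $\omega$ gives, up to an additive constant,
\begin{equation}
\label{eq:F}
F(\theta)=D(\theta)+N'\log Q(\theta),
\end{equation}
with $N'=N$ and $D=\log\det H$.

\subsection{Restricted maximum likelihood}
REML uses the likelihood of $U^Ty$. It leads to \eqref{eq:F} with $N'=N-p$ and
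\[
D=\log\det(U^THU)=\log\det H+\log\det(X^TH^{-1}X)-\log\det(X^TX).
\]
For both methods, $D\ge0$ and $D\to\infty$ as $|\theta|\to\infty$, so $F$ attains its minimum. At a rational point, $F$ can be evaluated to any given number of digits in polynomial time. Hence an $\epsilon$-estimate yields an approximation of $\min F$.

\subsection{Fixing the error variance}
Our reductions include many residual degrees of freedom. The following lemma then lets us argue as if $\omega=1$ were known.

\begin{lemma}
\label{lem:omega}
Suppose $Q=W+R(\theta)$ with a constant $W>0$ and $R\ge0$. Put $F_0=D+R$. If $\min F_0\le T$, then
\[
\big|\min F-N'\log W-\min F_0\big|\le T\Big|\frac{N'}{W}-1\Big|+\frac{N'T^2}{2W^2}.
\]
\end{lemma}
\begin{proof}
Call the right side $e$. For $0\le r\le T$ we have $|N'\log(1+r/W)-r|\le e$. Thus $|F-N'\log W-F_0|\le e$ wherever $R\le T$, which includes the minimizers of $F_0$. Where $R>T$, we have $F-N'\log W\ge T-e\ge\min F_0-e$.
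\end{proof}

\section{Proof of the upper bound}
\label{sec:upper}

The algorithm rests on two facts. Lemma~\ref{lem:range} confines the minimum to a region that is small on a logarithmic scale. Lemma~\ref{lem:analytic} shows that, on this scale, $F$ is holomorphic in polydiscs of fixed size, whatever the design.

Any upper bound for $\kappa$ may be used in its place. An integer bound of size $\kappa^{O(1)}$ can be read off from the characteristic polynomials of the matrices $Z_S^T\Pi Z_S$ in time $2^kL^{O(1)}$.

\begin{lemma}
\label{lem:range}
Every minimizer of $F$ lies in $[0,\Gamma^k]^k$, where $\Gamma=16\kappa^3$.
\end{lemma}

\begin{lemma}
\label{lem:analytic}
Fix $\theta^0\ge0$ and substitute $\theta_i=\theta_i^0+(\theta_i^0+1/\kappa)\zeta_i/20$. Then $f(\zeta)=F(\theta)-F(\theta^0)$ extends holomorphically to a neighborhood of the polydisc $\max_i|\zeta_i|\le5$, and $|f|\le N$ on this polydisc.
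\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b)]
Subdivide each coordinate axis at the points $((21/20)^j-1)/\kappa$, $j\ge0$. Then $O(k\log\kappa)^k$ of the resulting boxes cover $[0,\Gamma^k]^k$. The box with lower corner $\theta^0$ corresponds to $\zeta\in[0,1]^k$ in Lemma~\ref{lem:analytic}.

On each box, interpolate $f$ on the grid $\{0,1/d,\dots,(d-1)/d\}^k$ by a polynomial $P$ of degree less than $d$ in each variable. In one variable, let $\pi$ be the monic polynomial vanishing at the $d$ nodes. Hermite's formula \cite[Chap.~11]{Trefethen} gives the interpolation error at $x\in[0,1]$ as
\[
\frac1{2\pi\mathrm i}\oint_{|z|=5}\frac{\pi(x)}{\pi(z)}\,\frac{f(z)}{z-x}\,dz.
\]
This is at most $2\cdot4^{-d}\sup|f|$ in modulus. Write $R_i$ for this integral operator in the $i$th variable. Then $P=\prod_i(1-R_i)f$, and expanding the product shows that
\[
|f-P|\le\big((1+2\cdot4^{-d})^k-1\big)N\quad\text{on }[0,1]^k.
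\]
Some $d=O(\log(kN/\epsilon))$ makes this at most $\epsilon/2$. Interpolation amplifies errors in the values by at most $d^{O(kd)}$. Polynomially many digits of the $d^k$ values therefore give a rational polynomial, again called $P$, with $|f-P|\le\epsilon$ on $[0,1]^k$.

By \cite[Theorem~1.1]{Renegar}, solvability over $\mathbb R$ of $s$ polynomial inequalities of degree at most $\delta\ge 2$ in $k$ variables, with $b$-bit integer coefficients, can be decided in time $(s\delta)^{O(k)}b^{O(1)}$. We apply this with $s=2k+1$ and $\delta=O(kd)$. Bisection finds a number $v$ with $\min P\le v\le\min P+\epsilon$, the minimum being over $[0,1]^k$. Next, repeatedly halve the cube, always keeping a half that contains a point with $P\le v$, until all sides are at most $\epsilon/(kN)$. Cauchy's estimate gives $|\partial f/\partial\zeta_i|\le N/4$ on $[0,1]^k$. So any corner of the final box minimizes $f$ on $[0,1]^k$ to within $4\epsilon$.

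Evaluating $F$ to accuracy $\epsilon$ at the points found in all boxes, and taking the best, gives a $6\epsilon$-estimate. The total time is $O(k\log\kappa)^k(kd)^{O(k)}L^{O(1)}$. Replacing $\epsilon$ by $\epsilon/6$ completes the proof.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:range}]
Suppose some $\theta_i>\Gamma^k$. Then one of the $k$ intervals $(\Gamma^j,\Gamma^{j+1}]$, $0\le j<k$, contains no coordinate of $\theta$. Hence there are $t\ge1$ and a nonempty set $S$ such that $\theta_i>\Gamma t$ for $i\in S$ and $\theta_i\le t$ for $i\notin S$. Obtain $\theta'$ by halving the coordinates in $S$. We show that $F(\theta')<F(\theta)$.

Let $u$ attain the minimum \eqref{eq:pls} for $\theta$, and put
\[
\psi=\sum_{i\in S}|u_i|^2/\theta_i,\qquad z=\Pi\Big(y-\sum_{i\notin S}Z_iu_i\Big).
\]
Using the same $u$ for $\theta'$ gives $Q(\theta')\le Q(\theta)+\psi$. The least squares vector $(\Pi Z_S)^+z$ has norm at most $|z|/\sigma$, and substituting it for $u_S$ does not increase the first term of \eqref{eq:pls}. By minimality of $u$, we get $\psi\le\kappa|z|^2/(\Gamma t)$. Moreover,
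\[
|z|^2\le2Q_0+2\|Z\|^2\sum_{i\notin S}|u_i|^2\le4\kappa t\,Q(\theta).
\]
Therefore $N'\log(Q(\theta')/Q(\theta))\le4\kappa^3/\Gamma=1/4$.

Now put $\Delta=H(\theta)-H(\theta')=\frac12\sum_{i\in S}\theta_iV_i$. There is a unit vector $x\in\operatorname{span}(X)^\perp$ with $|Z_S^Tx|\ge\sigma$. It satisfies $x^T\Delta x\ge\Gamma t/(2\kappa)\ge1+\kappa t$, and so
\[
x^TH(\theta')x\le1+\kappa t+x^T\Delta x\le2x^T\Delta x.
\]
The eigenvalues of $H(\theta')^{-1}\Delta$ are thus nonnegative, and one of them is at least $1/2$. The same holds after compressing both matrices by $U$. For either method, $D(\theta)-D(\theta')\ge\log(3/2)>1/4$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:analytic}]
Let $H_0=H(\theta^0)$ and $T_i=(\theta_i^0+1/\kappa)H_0^{-1/2}V_iH_0^{-1/2}$. These matrices are positive semidefinite, and $\sum_iT_i\preceq I$ because $\sum_iV_i\preceq\kappa I$. We have $H(\theta)=H_0^{1/2}(I+E)H_0^{1/2}$ with $E=\sum_i\zeta_iT_i/20$. For complex unit vectors $x,z$ and $\zeta$ in the polydisc, the Cauchy--Schwarz inequality gives
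\[
|x^*Ez|\le\tfrac14\sum_i|T_i^{1/2}x|\,|T_i^{1/2}z|\le\tfrac14.
\]
The same argument applies to $U^THU$, with a matrix $\tilde E$ in place of $E$.

The change in $D$ is the trace of $\log(I+E)$ or of $\log(I+\tilde E)$, and has modulus at most $N\log(4/3)$. By \eqref{eq:Q}, $Q(\theta)/Q(\theta^0)=e^T(I+\tilde E)^{-1}e$ for a fixed real unit vector $e$. This ratio is within $1/3$ of one, so its principal logarithm has modulus at most $\log(3/2)$. Hence $f$ is holomorphic and $|f|\le N\log2$.
\end{proof}

\section{Proof of the lower bounds}
\label{sec:lower}

We proceed in two steps. Lemma~\ref{lem:energy} encodes a Boolean formula in a function of $k$ positive variables, and Lemma~\ref{lem:realize} realizes this function as a likelihood.

Consider a 3-SAT formula with $n$ variables and at most $8n^3$ clauses, where $n$ is large. After adding dummy variables, split the variables into $r$ groups of size $s$. Number the assignments of each group by $1,\dots,t$, where $t=2^s$. Put
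\[
k=2r,\qquad\rho=(10^4n^2t^2)^2,\qquad E_0=(t+1)\log\rho+2.
\]

\begin{lemma}
\label{lem:energy}
In time $(nt)^{O(1)}$ one can construct a function
\begin{equation}
\label{eq:energy}
\mathcal E(x)=\sum_{i=1}^k\log x_i+\sum_{c=1}^J\Big(\sum_{i\in C_c}\rho^{-e_{ci}}x_i\Big)^{-1},
\end{equation}
with $J\le10n^3t^3$, nonempty sets $C_c$ and exponents $e_{ci}\in\{1,\dots,t\}$, that has the following properties. If the formula is satisfiable, then $\mathcal E(x)\le rE_0+0.001$ for some $x\in\{\rho,\dots,\rho^t\}^k$. If it is not, then $\mathcal E(x)\ge rE_0+0.007$ for all $x>0$.
\end{lemma}

\begin{lemma}
\label{lem:realize}
From $\mathcal E$ one can construct, in time polynomial in the size of the output, each of the following inputs with $k$ random effects:
\begin{enumerate}
\item[(i)] a layout and data with $L=\rho^{O(t)}$ and $\kappa\le N^2$;
\item[(ii)] a model \eqref{eq:model} and data with $L=\rho^{O(1)}$.
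\end{enumerate}
In either case, a $1$-estimate for ML or for REML decides whether the formula is satisfiable.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{thm:main}(a) and (c)]
With $s=1$, construction (i) has polynomial size, which proves (a). With $s=\lfloor\frac12\log_2n\rfloor$, it has $k=O(n/\log n)$ and $\log L=O(\sqrt n\log n)$. A running time of $k^{o(k)}L^{O(1)}$ would then decide 3-SAT in time $2^{o(n)}$.

Finally, fix $r$ and use construction (ii), for which $L=2^{O(n/r)}n^{O(1)}$. Given $\delta>0$, a running time of $f(k)L^{o(k)}$ would decide 3-SAT in time $O(2^{\delta n})$ once $r$ is chosen large enough.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:energy}]
Each group is given two variables $x,x'$, and its $b$th assignment is represented by $(x,x')=(\rho^b,\rho^{t+1-b})$. Define
\[
E(x,x')=\log x+\log x'+\sum_{j=0}^t\frac1{\xi_j+\xi_j'},
\]
where $\xi_j=x\rho^{-j-1}$ for $j<t$, $\xi_j'=x'\rho^{j-t-1}$ for $j>0$, and $\xi_t=\xi_0'=0$. At the point representing $b$, the terms $j=b-1$ and $j=b$ are at most one, and all others are at most $1/\rho$. So $E\le E_0+t/\rho$ at this point.

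We claim, conversely, that if $E(x,x')\le E_0+1$, then $E(x,x')\ge E_0-10^4/\rho$ and there is an index $b\in\{1,\dots,t\}$ with
\begin{equation}
\label{eq:decode}
z:=x\rho^{-b}\le21,\qquad z':=x'\rho^{b-t-1}\le21.
\end{equation}
Take the least $b\ge1$ with $\xi_b'\ge\xi_b$. Then $z=\xi_{b-1}$ and $z'=\xi_b'$, and
\[
\xi_{b-1}'\le\min\{z,z'/\rho\},\qquad\xi_b\le\min\{z',z/\rho\}.
\]
Keeping only two terms of the sum gives
\[
3\ge E-(t+1)\log\rho\ge\Big[\log z+\frac1{z+\xi_{b-1}'}\Big]+\Big[\log z'+\frac1{z'+\xi_b}\Big].
\]
The first bracket is at least $\log z+1/(2z)>0$, and similarly for the second. Each is therefore at most $3$, which forces $z,z'\in[1/12,21]$. It follows that the first bracket is at least $\log z+1/z-\xi_{b-1}'/z^2\ge1-3024/\rho$, and so is the second. This proves the claim.

Let $\mathcal E$ be the sum of the functions $E(x_v,x_v')$ over all groups $v$, together with the following clause terms. Given a clause, let $C$ be the set of at most three groups that it meets. For every assignment $(b_v)_{v\in C}$ that falsifies the clause, add
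\[
\Big(\sum_{v\in C}\big(x_v\rho^{-b_v}+x_v'\rho^{b_v-t-1}\big)\Big)^{-1}.
\]
Then $\mathcal E$ has the form \eqref{eq:energy}, with $J\le r(t+1)+8n^3t^3\le10n^3t^3$.

A satisfying assignment differs from each such $(b_v)$ in some group. At the point representing it, every clause term is thus at most $1/\rho$, and $\mathcal E\le rE_0+(rt+J)/\rho\le rE_0+0.001$.

Suppose now that the formula is unsatisfiable, and let $x>0$. Either some group has $E>E_0+1$, or \eqref{eq:decode} selects an assignment for every group. In the second case the selected assignment falsifies a clause, and the corresponding term is at least $1/126$. In both cases $\mathcal E\ge rE_0+1/126-10^4r/\rho\ge rE_0+0.007$.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:realize}]
Put $A=\rho^t$ and $m_{ci}=\rho^{t-e_{ci}}$. Let $B=A$ in case (i) and $B=\rho^2$ in case (ii), and put $w=2B^4$.

In case (i), the observations fall into the following blocks. No level of a factor meets two blocks, and a factor is constant on a block unless we say otherwise.
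\begin{itemize}
\item For each $i$, there are $w+1$ observations equal to zero. Factor $i$ has a separate level for each of them.
\item For each $c$, there are $2A$ observations, the first half equal to $B^2$ and the second half to $-B^2$. For $i\in C_c$, the levels of factor $i$ are consecutive runs of length $m_{ci}$.
\item A residual block has $W=2B^{11}$ observations, half equal to $1$ and half to $-1$.
\end{itemize}
In case (ii), replace block $c$ by the two observations $\pm B^2\sqrt A$. On this block let $Z_i$ be $\sqrt{m_{ci}}\,I_2$ for $i\in C_c$, and zero otherwise. All entries are integers because $\rho$ is a square. The bounds on $L$ follow from $N\le3B^{11}$.

The part of $y$ in block $c$ is an eigenvector of $H$ with eigenvalue $1+\sum_{i\in C_c}m_{ci}\theta_i$. The part in the residual block has eigenvalue one. All these parts are orthogonal to $\mathbf 1_N$, so the minimum in \eqref{eq:Q} is at $\beta=0$, and
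\[
Q=W+R,\qquad R=w\sum_c\Big(A^{-1}+\sum_{i\in C_c}\rho^{-e_{ci}}\theta_i\Big)^{-1}.
\]
The contrasts in block $i$ are eigenvectors with eigenvalue $1+\theta_i$. On the orthogonal complement of all these contrasts, $H-I$ has rank at most $B^2$. For both ML and REML, therefore,
\[
D=w\sum_i\log(1+\theta_i)+D_1,\qquad0\le D_1\le B^2\log\|H\|.
\]
For $\theta\in\{\rho,\dots,\rho^t\}^k$ we have $\|H\|\le1+k(N+A)A$, so that $D_1=O(B^3)$. Hence $F_0=D+R$ satisfies
\begin{align*}
F_0(\theta)&\ge w\,\mathcal E(1+\theta_1,\dots,1+\theta_k)&&\text{for all }\theta\ge0,\\
F_0(\theta)&\le w\,(\mathcal E(\theta)+0.001)&&\text{for }\theta\in\{\rho,\dots,\rho^t\}^k.
\end{align*}
By Lemma~\ref{lem:energy}, $\min F_0\le w(rE_0+0.002)$ for a satisfiable formula, and $\min F_0\ge w(rE_0+0.007)$ otherwise.

The point $\theta=(\rho^t,\dots,\rho^t)$ shows that $\min F_0\le2B^5$ in both cases. Since $|N'-W|\le B^5$, the error in Lemma~\ref{lem:omega} is $O(1/B)$. Thus a $1$-estimate distinguishes the two cases.

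It remains to bound $\kappa$ in case (i). We have $Q_\infty\ge W$, $Q_0\le2W$ and $\|Z\|^2\le kN\le N^2$. Within each block the factors form a chain of partitions into classes of equal size. So the $V_i$ commute and have integer eigenvalues, and the positive eigenvalues of $Z_SZ_S^T$ are at least one. The range of $Z_S$ contains $\mathbf 1_N$, and hence contains the range of $\Pi Z_S$. It follows that $\sigma\ge1$.
\end{proof}

\section{Data drawn from the model}
\label{sec:true}

The data in Section~\ref{sec:lower} were chosen by an adversary. We now show that sampling noise alone can make the problem hard.

\begin{theorem}
\label{thm:true}
There is a constant $c>0$ such that, unless $\mathrm{NP}\subseteq\mathrm{BPP}$, no randomized polynomial-time algorithm solves the following problem, either for ML or for REML. The input is an arbitrary layout, values of its parameters, and data drawn from the corresponding distribution and rounded to $N$ binary places. The output must be an $N^c$-estimate with probability at least $2/3$ over the data and the random choices of the algorithm.
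\end{theorem}

This section and the next use the following known result \cite{AK,CC}. There is a constant $\delta>0$ such that it is NP-hard to determine the independence number $\alpha(G)$ of a $3$-regular graph on $n$ vertices to within $\delta n$. If a vertex set $S$ contains $e(S)$ edges, then $3|S|-2e(S)$ edges leave $S$. Deleting one end of each edge inside $S$ shows that
\begin{equation}
\label{eq:alpha}
|S|-e(S)\le\alpha(G).
\end{equation}

The idea of the proof is to attach many independent normal contrasts to each vertex. One of them will be nearly zero by chance. The likelihood gains by making the variance of that contrast small, but the design prevents this from happening at two adjacent vertices.

\begin{proof}[Proof of Theorem~\ref{thm:true}]
Fix a small $\eta\in(0,1/10)$, and let $G$ be $3$-regular on $n$ vertices. Implied constants are absolute once $n$ is large in terms of $\eta$. Put
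\[
\nu=\lceil16\eta^{-2}\log n\rceil,\qquad K=4^\nu,\qquad m=nK,\qquad k=n(m+1).
\]

\emph{(The layout)} The $k$ factors are indexed by pairs $(v,j)$, with $v$ a vertex and $0\le j\le m$. The observations fall into blocks, and no level meets two blocks. Block $b$ has $n_b=\nu_b+1$ observations and a set $C_b$ of active factors. An active factor has a separate level for each observation of the block, and the other factors are constant on it. The blocks are as follows.
\[
\begin{array}{lll}
\text{block}&\nu_b&C_b\\ \hline
\text{vertex block }v&k^9&\{(v,l):0\le l\le m\}\\
\text{test block }(v,j),\ 1\le j\le m\quad&1&\{(v,l):0\le l\le m,\ l\ne j\}\\
\text{edge block }uv&\nu&\{(u,0),(v,0)\}\\
\text{residual block}&k^{33}\quad&\emptyset
\end{array}
\]
There are $O(k)$ blocks, and $N$ is polynomial in $n$. The true mean is zero and the true $\omega$ is one. The true ratios are $\theta^0_{v0}=K-1$ and $\theta^0_{vj}=0$ for $j\ge1$.

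In units of $\omega$, the normalized contrasts in block $b$ and the block mean $\bar y_b$ have the respective variances
\[
\lambda_b=1+\sum_{i\in C_b}\theta_i,\qquad\gamma_b=\frac{\lambda_b}{n_b}+\sum_{i\notin C_b}\theta_i.
\]
Let $S_b$ be the sum of squares within block $b$, and let $W$ be that of the residual block. In the notation of Lemma~\ref{lem:omega},
\[
F_0=\sum_v\Big(k^9\log\lambda_v+\frac{S_v}{\lambda_v}\Big)+P,\qquad
P=\sum_{\text{test, edge}}\Big(\nu_b\log\lambda_b+\frac{S_b}{\lambda_b}\Big)+\bar F.
\]
Here the block means contribute
\[
\bar F=\sum_b\log(n_b\gamma_b)+\min_\mu\sum_b\frac{(\bar y_b-\mu)^2}{\gamma_b},
\]
with the additional term $\log(N^{-1}\sum_b\gamma_b^{-1})$ for REML. The logarithmic terms of $\bar F$ add up to the log-determinant of a matrix $\succeq I$. So $P\ge0$.

\emph{(Typical data)} The variables $s_b=S_b/(\nu_b\lambda_b(\theta^0))$ are independent, with distributions $\chi^2_{\nu_b}/\nu_b$. We use the bounds $\Pr(|s_b-1|>x)\le2e^{-\nu_bx^2/8}$ for $0<x<1$, and $\Pr(\chi_1^2\le1/K)\ge K^{-1/2}/4$. With probability tending to one:
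\begin{itemize}
\item every vertex $v$ has a test block with $s_{vj}\le1/K$;
\item $|s_b-1|\le\eta$ for all edge blocks;
\item $|s_b-1|\le\nu_b^{-1/3}$ for the vertex blocks and the residual block;
\item $s_b\le\sqrt n$ and $\bar y_b^2\le n^{3/2}K$ for all blocks.
\end{itemize}
The exponentially small rounding errors do not affect this statement. We assume these properties from now on.

\emph{(The large blocks)} Suppose that $K/2\le\lambda_v\le2K$ for all $v$. Then all $\gamma_b\ge1$ and $P=O(k^2)$. Multiplying the coordinates of $\theta$ by factors $1+O(k^{-3})$ changes all $\lambda_b$ and $\gamma_b$ by such factors, and so changes $P$ by $O(1/k)$.

Put $\hat\lambda_v=S_v/k^9=K(1+O(k^{-3}))$. The term of vertex block $v$ equals
\[
k^9\big(1+\log\hat\lambda_v+h(\lambda_v/\hat\lambda_v)\big),\qquad h(r)=\log r+1/r-1\ge0.
\]
Compare a minimizer of $F_0$ with any point at which all $\lambda_v=\hat\lambda_v$. This gives $h(\lambda_v/\hat\lambda_v)=O(k^{-7})$ at the minimizer, and hence $\lambda_v=K(1+O(k^{-3}))$.

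Let $\Theta=\{\theta\ge0:\lambda_v=K\text{ for all }v\}$. By rescaling the coordinates that belong to each vertex, we can move the minimizer into $\Theta$. Likewise, we can move any point of $\Theta$ to one with all $\lambda_v=\hat\lambda_v$. Either move changes $P$ by $O(1/k)$. Lemma~\ref{lem:omega} applies with $T=k^{10}$ and $N'/W=1+O(k^{-11})$, and we obtain
\begin{equation}
\label{eq:reduce}
\min F=N'\log W+k^9\sum_v(1+\log\hat\lambda_v)+\min_\Theta P+o(1).
\end{equation}

\emph{(The block means)} On $\Theta$ we have $\sum_i\theta_i=n(K-1)$. Thus $\gamma_b\ge(n-2)(K-1)$, and
\[
\sum_b|\gamma_b(\theta)-\gamma_b(\theta^0)|\le\sum_b|\lambda_b(\theta)-\lambda_b(\theta^0)|\le4n(K-1).
\]
The logarithmic terms of $\bar F$ therefore vary by $O(1)$ on $\Theta$. The minimizing $\mu$ is a weighted average of the $\bar y_b$, so the quadratic term varies by $O(\sqrt n)$. Writing $r_b=\lambda_b(\theta)/\lambda_b(\theta^0)$, we have $r_b\le1$ on $\Theta$ and
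\begin{equation}
\label{eq:Pdiff}
P(\theta)-P(\theta^0)=\sum_{\text{test, edge}}\nu_b\big[\log r_b+s_b(1/r_b-1)\big]+O(\sqrt n).
\end{equation}

\emph{(Independent sets)} Let $a=5\log2-3\in(0,1)$. We claim that
\begin{equation}
\label{eq:claim}
\min_\Theta P-P(\theta^0)=-a\nu\big(\alpha(G)+O(\eta n)\big).
\end{equation}
For the upper bound, take a maximum independent set. At each of its vertices, move the mass $K-1$ from $\theta_{v0}$ to a coordinate $\theta_{vj}$ with $s_{vj}\le1/K$. This test block contributes at most $1-2\nu\log2$ to \eqref{eq:Pdiff}, and the other test blocks of $v$ contribute zero. Each of the three edges at $v$ has $r_b=K/(2K-1)$ and contributes $\nu(1-\log2+O(\eta))$. The total per vertex is at most $-\nu(a-O(\eta))$.

For the lower bound, let $\theta\in\Theta$, and put $\varrho_v=(1+\theta_{v0})/K\in[1/K,1]$ and $S=\{v:\varrho_v\le\eta\}$. The test blocks of $v$ contribute at least
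\[
\sum_{j\ge1}\log(1-\theta_{vj}/K)\ge\log\Big(1-\sum_{j\ge1}\theta_{vj}/K\Big)=\log\varrho_v.
\]
This is at least $-2\nu\log2$ for $v\in S$, and at least $\log\eta$ otherwise.

An edge $uv$ has $r_b\le(\varrho_u+\varrho_v)/2$. It contributes at least $\nu h_\eta(r_b)$, where $h_\eta(r)=\log r+(1-\eta)(1/r-1)$. This function decreases up to $r=1-\eta$, where it attains its minimum, and the minimum is at least $-\eta^2$. If one end of the edge is in $S$, then $h_\eta(r_b)\ge1-\log2-O(\eta)$. If both ends are in $S$, then $h_\eta(r_b)\ge h_\eta(\eta)\ge3>2(1-\log2)+a$. Adding up, \eqref{eq:Pdiff} is at least
\[
-a\nu\big(|S|-e(S)\big)-O(\eta\nu n).
\]
In view of \eqref{eq:alpha}, this proves \eqref{eq:claim}.

Choose $c>0$ with $N^c\le n$ for all large $n$. Given $G$, we can sample the rounded data in polynomial time, up to negligible error in total variation. By \eqref{eq:reduce} and \eqref{eq:claim}, an $N^c$-estimate determines $\alpha(G)$ to within $O(\eta n)$, since the other terms can be computed from the data. For small enough $\eta$, this solves an NP-hard problem with probability $2/3-o(1)$.
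\end{proof}

\section{Balanced layouts}
\label{sec:balanced}

We turn to regular two-level fractional factorial designs. The runs form a group $(\mathbb Z/2)^j$ of order $N$, and each treatment factor $v$ is a nontrivial character $\chi_v$ with values $\pm1$. We consider models with all main effects and some two-factor interactions, all of them random and no two aliased. In such a layout every factor is equally replicated and any two factors are orthogonal.

\begin{theorem}
\label{thm:balanced}
These layouts have REML degree one. Nevertheless, there is a constant $c>0$ such that it is NP-hard to compute a $cN$-estimate for them, both for ML and for REML.
\end{theorem}

\begin{proof}
View the interactions as the edges of a graph on the treatment factors. For an edge $e=vw$, put $\chi_e=\chi_v\chi_w$. Then
\[
V_v=\tfrac12(\mathbf 1\mathbf 1^T+\chi_v\chi_v^T),\qquad
V_e=\tfrac14(\mathbf 1\mathbf 1^T+\chi_v\chi_v^T+\chi_w\chi_w^T+\chi_e\chi_e^T).
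\]
Put $x_v=N\theta_v/2$ and $x_e=N\theta_e/4$. The characters $\chi_e$, $\chi_v$ and $\mathbf 1$ are eigenvectors of $H$, with eigenvalues
\[
\lambda_e=1+x_e,\qquad\lambda_v=1+x_v+\sum_{e\ni v}x_e,\qquad\lambda_\emptyset=1+\sum_vx_v+\sum_ex_e.
\]
All other characters have eigenvalue one. The variances $\omega$, $\omega\lambda_e$ and $\omega\lambda_v$ are an invertible linear function of $(\omega,\tau)$. The REML equations set each of them equal to its mean square, so the REML degree is one.

\emph{(The design)} Let $G$ be $3$-regular on $n$ vertices, and let $d$ be a large constant. Below, $o(\cdot)$ refers to $d\to\infty$, with $n$ sufficiently large in terms of $d$. Replace each edge of $G$ by $d$ paths of length two, and call their middle vertices \emph{links}. The resulting graph specifies the interactions. It has maximum degree $3d$, and the model has $k=n+9nd/2$ random effects.

Let $N$ be the power of four with $d^2k\le N<4d^2k$. Choose the characters $\chi_v$ one at a time. At each step, at most $(3d+1)(k+1)<N$ choices would make one of the effects trivial or alias it with an earlier one. So the required design can be found in polynomial time. Let $\chi_0$ be a nontrivial character that is not used by any effect.

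Choose $g>0$ such that $s=1+g$ is the square of a rational number and $dg^2=(3/8+o(1))\log d$. The data are
\[
y=\chi_0+\sqrt{s/N}\,\sum_j\chi_j,
\]
where $j$ runs over all links and all interactions. Put $\phi(\lambda)=\log\lambda+s/\lambda$. In Lemma~\ref{lem:omega} we have $W=N$ and, for REML,
\[
F_0=\sum_{v\in G}\log\lambda_v+\sum_j\phi(\lambda_j).
\]
For ML, add $\log\lambda_\emptyset\ge0$. Taking $T=2k$, the error in the lemma is $O(k^2/N)=O(n/d)$.

\emph{(The links)} The function $\phi$ decreases up to $s$ and increases thereafter. For REML it is therefore optimal to take $x_v=0$ for $v\in G$. At a link whose two interactions have values $x$ and $x'$, the optimal eigenvalue is $\max\{s,1+x+x'\}$. Up to a known constant, $F_0$ thus reduces to
\begin{equation}
\label{eq:links}
\sum_{v\in G}\log(1+z_v)+\sum_{\text{links}}\Phi(x,x'),\qquad z_v=\sum_{e\ni v}x_e,
\end{equation}
where
\[
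\Phi(x,x')=\phi(1+x)+\phi(1+x')+\phi(\max\{s,1+x+x'\})-2\phi(1)-\phi(s).
\]
We have $\Phi(0,0)=0$. Since $\phi'\ge-g$ on $[1,\infty)$, we also have $\Phi(x,x')\ge\Phi(0,x')-gx$.

The function $\Phi$ increases in each variable beyond $g$. For $\xi,\xi'\in[0,1]$, Taylor expansion of $\phi$ at $s$ gives
\[
\Phi(g\xi,g\xi')=g^2\Big[\frac{\xi^2}2-\xi+\frac{\xi'^2}2-\xi'+\frac{(\xi+\xi'-1)_+^2}2\Big]+O(g^3).
\]
The bracket is convex. Its minimum for $\xi'=0$ is $-1/2$, attained at $\xi=1$. Its overall minimum is $-5/6$, attained at $\xi=\xi'=2/3$.

\emph{(Independent sets)} Take a maximum independent set of $G$. Put $x_e=g$ for the interactions at its vertices and $x_e=0$ for all others. Each vertex of the set contributes
\[
\log(1+3dg)-(3/2+o(1))dg^2=-(1/16+o(1))\log d
\]
to \eqref{eq:links}. The additional term for ML is at most $\log(1+k)=o(n)$ at this point.

Conversely, take any $x\ge0$ and let $S=\{v\in G:z_v>\sqrt d\}$. For $v\notin S$, setting the interactions at $v$ to zero increases \eqref{eq:links} by at most $g\sqrt d=o(\log d)$. Hence \eqref{eq:links} is at least
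\begin{multline*}
\tfrac12|S|\log d-dg^2\Big[\tfrac12\big(3|S|-2e(S)\big)+\tfrac56e(S)\Big]-o(n\log d)\\
=-\tfrac1{16}\big(|S|-e(S)\big)\log d-o(n\log d).
\end{multline*}

By \eqref{eq:alpha} and Lemma~\ref{lem:omega}, for both methods $\min F$ equals a known constant minus $(\alpha(G)+o(n))(\log d)/16$. Fix $d$ so large that the error $o(n)$ is less than $\delta n/2$. Since $N=O(d^3n)$, a $cN$-estimate with sufficiently small $c$ determines $\alpha(G)$ to within $\delta n$.
\end{proof}

\section{Conclusion}
\label{sec:conclusion}

Theorem~\ref{thm:main} gives a precise form to the suggestion in \cite{GDP} that global optimization is feasible for models with few variance components. For well-conditioned problems and under ETH, the necessary and sufficient cost is $k^{\Theta(k)}$ times a polynomial in the input size. Our algorithm calls a general decision procedure for polynomial inequalities, and we make no claim about its speed in practice. We have also not treated correlated random effects with an unstructured covariance matrix.

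The examples in \cite{GDP} have at most three positive solutions for $\theta$ in the one-way layout, and the authors note that they know of none with more. We end by showing that there is no absolute bound, and that the REML degree can be attained by positive solutions.

\begin{example}
Let $q\ge2$, $t=64q^2$, and take group sizes $n_i=(qt^2)^i$ for $i=1,\dots,q$. The positive eigenvalues $\lambda_1<\dots<\lambda_{q-1}$ of $\Pi V_1\Pi$ are the roots of $\sum_in_i/(n_i-\lambda)=0$, and $n_j<\lambda_j<n_{j+1}$. This equation gives $jn_j/(\lambda_j-n_j)>1$, so $\lambda_j<qn_j$. Consecutive eigenvalues thus have ratio at least $t^2$.

Choose data with within-group sum of squares $N'$ and with squared projection $16q$ on each of the corresponding eigenvectors. Then $1/2\le N'/Q\le1$, and
\[
\theta F'(\theta)=\sum_l\frac{\mu_l\theta}{1+\mu_l\theta}-\frac{16qN'}{Q(\theta)}\sum_l\frac{\lambda_l\theta}{(1+\lambda_l\theta)^2},
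\]
where the $\mu_l$ are the $n_l$ for ML and the $\lambda_l$ for REML. At $\theta=1/\lambda_j$, the first sum is less than $q$ and the subtracted term is at least $2q$. At $\theta=t/\lambda_j$, the first sum exceeds $1/2$ and the subtracted term is at most $16q^2/t=1/4$.

So $F'$ alternates in sign at $2q-2$ positive points, and this persists for all nearby data. Both likelihood functions have at least $q-1$ local maxima. The REML degree of this layout is $2q-3$ by \cite[Theorem~1]{GDP}. On an open set of data, therefore, every complex solution of the REML equations is real and has positive variance components.
\end{example}

\end{document}
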